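\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\qi}{(q)_\infty}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\hs}{\hat\sigma}
\newcommand{\CD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Monodromy traces of Argyres--Douglas theories and elliptic Selberg integrals at negative coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Deb's conjecture that the convergent traces of positive powers of the quantum monodromy of the Argyres--Douglas theories $(A_1,A_n)$ and $(A_1,D_n)$ are values of the generalized Schur index at negative coupling. We also determine which traces converge. The index is evaluated in every rank by viewing the symplectic integrals as unitary integrals of half-integral rank. The proof yields the formulas for the level one characters of $G_2$ and $F_4$ conjectured by Kim and Song.
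\end{abstract}

\section{Introduction}

\subsection{Monodromy traces}
The formula of C\'ordova and Shao \cite{CS} expresses the Schur index of a four-dimensional $\mathcal N=2$ superconformal theory as the trace of the inverse of its quantum monodromy \cite{CNV}. The monodromy is a product of quantum dilogarithms
\[ \Psi(X)=(-q^{1/2}X)_\infty=\sum_{m\ge0}\frac{q^{m^2/2}}{(q)_m}X^m, \]
where $(x)_m=\prod_{j=0}^{m-1}(1-xq^j)$ and $0<q<1$.

For the Argyres--Douglas theory $(A_1,\g)$ it is defined as follows. Let $\g$ be the Dynkin diagram $A_n$ with $n\ge2$ or $D_n$ with $n\ge4$, and number its vertices. On $\Z^n$, with basis $\gamma_1,\dots,\gamma_n$, consider the skew form for which $\langle\gamma_i,\gamma_j\rangle$, $i<j$, is $1$ if $i,j$ are adjacent and $0$ otherwise. Let $2r$ be its rank. The quantum torus has the multiplication
\[ X_\gamma X_\delta=q^{-\langle\gamma,\delta\rangle/2}X_{\gamma+\delta}. \]
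With $\Psi_\gamma=\Psi(X_\gamma)$, the monodromy is
\[ M=\Psi_{\gamma_1}\cdots\Psi_{\gamma_n}\,\Psi_{-\gamma_1}\cdots\Psi_{-\gamma_n}. \]
Put $\Tr X_\gamma=(-1)^{m_1+\dots+m_n}$ if $\gamma=\sum m_i\gamma_i$ lies in the radical of the form, and $\Tr X_\gamma=0$ otherwise. These are the conventions of \cite{Deb}, with all flavor fugacities equal to $1$. For $k\ge1$ we study
\[ I_k(\g)=\qi^{2r}\,\Tr M^k, \]
which does not depend on the numbering. Expanding every $\Psi$ writes $\Tr M^k$ as a multiple series. We say that the trace \emph{converges} if this series converges absolutely. For example, $I_1(A_2)$ is the Rogers--Ramanujan series $\sum_m q^{m^2}/(q)_m$, see \cite{CNV,CSVY}.

\subsection{The generalized Schur index}
Let $\theta(z)=(z)_\infty(q/z)_\infty$. Let $G$ be $\SU(N)$ or $\USp(2N)$, and put $\nu=2N$ or $\nu=4N+4$ respectively. The generalized Schur index of superconformal QCD with gauge group $G$ is the elliptic Selberg integral \cite{DR}
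\begin{equation}\label{eq:Z}
Z_G(\alpha)=\frac{\qi^{2\,\mathrm{rk}\,G}}{\int_T\prod_\beta(1-z^\beta)^\alpha\,dz}
\int_T\left(\frac{\prod_\beta\theta(z^\beta)}{\prod_{i=1}^N\theta(q^{1/2}z_i)^{\nu}}\right)^{\alpha}dz .
\end{equation}
Here $T$ is the maximal torus, with coordinates $z_1,\dots,z_N$ and Haar measure $dz$, and $\beta$ runs over the roots. As a series in $q^{1/2}$, it has coefficients which are rational functions of $\alpha$. This defines $Z_G(\alpha)$ at negative $\alpha$, away from their poles.

To each diagram one attaches a group $G$ of rank $r$ and an integer $d$:
\[
\begin{array}{c|cccc}
\g & A_{2N-1} & D_{2N} & A_{2N} & D_{2N+1}\\\hline
G & \SU(N) & \SU(N) & \USp(2N) & \USp(2N)\\
d & N+1 & N & 2N+3 & 2N+1
\end{array}
\]
The generalized Schur index of $(A_1,\g)$ is then $Z_G(\alpha/d)$, see \cite{DR,Deb}. Cecotti, Song, Vafa and Yan \cite{CSVY} proposed that traces of powers of $M$ are limits of the superconformal index. For these theories Deb gave the proposal a precise form.

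\begin{conj}[\cite{Deb}, {\cite[Conj.~2]{DS}}]\label{conj}
If $\Tr M^k$ converges, then $I_k(\g)=Z_G(-k/d)$.
\end{conj}

We state the conjecture for $k\ge1$. In \cite{Deb} it also includes $k=0$, which is trivial, and $k=-1$, which is the C\'ordova--Shao formula and is not considered here. The evidence in \cite{Deb} comes from $q$-expansions in low rank, and the conjecture is listed as open in \cite{DS}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $k\ge1$. The trace of $M^k$ converges if and only if $k=1$ or $(\g,k)$ is one of
\begin{equation}\label{eq:five}
(A_2,2),\quad(A_2,3),\quad(A_2,4),\quad(A_3,2),\quad(A_4,2).
\end{equation}
In all these cases $Z_G$ is regular at $-k/d$, and $I_k(\g)=Z_G(-k/d)$.
\end{thm}

\subsection{The four infinite families}
For $k=1$ both sides can be read off from a single product of theta functions. Put
\[ F(z)=\theta(z^2)\,\theta(z)^{n-1}\quad\text{for }A_n,\qquad F(z)=\theta(z)^n\quad\text{for }D_n, \]
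and write $[z^j]$ for the coefficient of $z^j$.

\begin{thm}\label{thm:closed}
For every $\g$ we have
\begin{equation}\label{eq:closed}
I_1(\g)=Z_G(-1/d)=
\begin{cases}
\sum_{\ell\in\Z}q^{N\ell/2}\,[z^{d\ell}]F(z)&\text{if }G=\SU(N),\\[3pt]
\qi\,[z^0]F(z)&\text{if }G=\USp(2N).
\end{cases}
\end{equation}
\end{thm}

In type $A$ the trace reduces to a Feigin--Stoyanovsky sum, as was seen in low rank in \cite{KS}. Such sums have been evaluated in terms of affine characters, see \cite{WZ,CG,Mil}. The main issue is therefore the integral. For $D_{2N}$ it localizes on the center of $\SU(N)$. For $A_{2N-1}$ it is the boundary term of an integral in one more variable which localizes in the same way. Neither argument applies to the symplectic groups. We reach them by interpolating in the rank.

\begin{thm}\label{thm:half}
There is a series $R(a,p)\in\mathbb Q(a,p)[[q]]$, whose coefficients are regular for $p>0$ and $-1/p\le a<0$, with the following properties.
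\begin{enumerate}
\item[\upshape(a)] $\qi^{2N}R(a,2N+1)=Z_{\USp(2N)}(a)$.
\item[\upshape(b)] $\qi^{2N-2}R(a,2N)$ is given by the formula \eqref{eq:Z} for $Z_{\SU(N)}(2a)$, with $T$ replaced by the torus of $\mathrm U(N)$.
\end{enumerate}
\end{thm}

The series $R$ is defined through a heat equation of Belavin--Polyakov--Zamolodchikov type. Theorem~\ref{thm:half} is a counterpart for integrals of the relation between conformal blocks on the sphere and on the torus \cite{FLNO,HJS}, but its proof uses no conformal field theory. Once it is known, \eqref{eq:closed} passes from even to odd $p$ because powers of $\theta$ depend polynomially on the exponent. The technique of extending an identity by polynomiality in the index of a differential equation is used by van Ittersum, Oberdieck and Pixton \cite{IOP} for a Kaneko--Zagier equation for Jacobi forms.

\subsection{The exceptional cases}
The traces \eqref{eq:five} were studied by Kim and Song \cite{KS}. They showed that $I_2(A_3)$ is the level one character of $E_6$ and that $I_4(A_2)$ is Kawasetsu's character of $E_{7\frac12}$. They conjectured part (a) below, and they matched $I_2(A_4)$ with a character of the intermediate vertex algebra $(X_1)_1$.

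\begin{thm}\label{thm:exc}
{\upshape(a)} The series $I_2(A_2)$ and $I_3(A_2)$ are the graded dimensions of the level one vacuum modules of the affine Lie algebras of types $G_2$ and $F_4$.

{\upshape(b)} We have $q^{-13/42}I_2(A_4)=f_1/\eta^8$, with $f_1$ the theta series \eqref{eq:f}. This function satisfies the monic modular differential equation of order three with exponents $-\frac{13}{42},\frac{11}{42},\frac{23}{42}$.
\end{thm}

These five series are compared with the integrals by means of modular differential equations. In rank one the relevant equation is that of Kaneko and Zagier \cite{KZ}.

\section{Preliminaries}

\subsection{Theta functions}
Let $q=e^{2\pi i\tau}$, $D_\tau=q\frac{d}{dq}$ and $\eta=q^{1/24}\qi$. Let $E_2,E_4,E_6$ be the Eisenstein series with constant term $1$. We have
\begin{equation}\label{eq:theta}
\theta(z)=\frac1{\qi}\sum_{j\in\Z}(-z)^jq^{\binom j2},\qquad
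\theta(q^jz)=(-z)^{-j}q^{-\binom j2}\theta(z),\qquad \theta(1/z)=\theta(qz).
\end{equation}
In additive variables we use
\[ \sigma(x)=iq^{1/12}e^{-ix/2}\theta(e^{ix}),\qquad \ts(x)=q^{-1/24}\theta(q^{1/2}e^{ix}), \]
and $\hs=\sigma/\eta^2=x+O(x^3)$. Put
\[ \zeta=\sigma'/\sigma,\qquad \wp=-\zeta'-E_2/12,\qquad h=\zeta^2-\wp, \]
and define $\tz,\tilde\wp,\tilde h$ in the same way from $\ts$. The functions $\zeta$ and $\tz$ are odd and $2\pi$-periodic, and $\tz(x)=\zeta(x\pm\pi\tau)\pm i/2$. The function $\wp$ is the Weierstrass function of the lattice $2\pi(\Z+\tau\Z)$, with $g_2=E_4/12$ and $g_3=E_6/216$.

We need the classical heat equation, duplication formulas and addition formulas:
\begin{gather}
D_\tau\log\sigma=-h/2,\qquad D_\tau\log\ts=-\tilde h/2,\label{eq:heat}\\
\sigma(2x)=\sigma(x)\sigma(x+\pi)\ts(x)\ts(x+\pi),\qquad \wp'(x)=-\hs(2x)/\hs(x)^4,\label{eq:dup}\\
\big(\wp(x)-\wp(y)\big)\big(\zeta(x-y)-\zeta(x)+\zeta(y)\big)=\tfrac12\big(\wp'(x)+\wp'(y)\big),\label{eq:add}\\
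\zeta(x)\zeta(y)+\zeta(y)\zeta(z)+\zeta(z)\zeta(x)=-\tfrac12\big(h(x)+h(y)+h(z)\big)\quad(x+y+z=0).\label{eq:three}
\end{gather}
The last one says that $(\zeta(x)+\zeta(y)+\zeta(z))^2=\wp(x)+\wp(y)+\wp(z)$. Shifting two arguments by $\pm\pi\tau$ shows that it also holds with tildes on the functions of two of the three arguments.

\subsection{The circular ensemble}
The average of a Weyl invariant Laurent polynomial against $\prod_\beta(1-z^\beta)^\alpha$ is its constant coefficient in the basis of Heckman--Opdam polynomials \cite{Hec}. It is therefore a rational function of $\alpha$, as claimed above.

For $x\in[0,2\pi]^N$ let $z_j=e^{ix_j}$ and $\Delta_N=\prod_{i<j}|z_i-z_j|^2$. Dyson's integral \cite{FW} is
\begin{equation}\label{eq:dyson}
\int\Delta_N^\alpha\,dx=(2\pi)^N\,\frac{\Gamma(1+N\alpha)}{\Gamma(1+\alpha)^N},\qquad \alpha>-1/N.
\end{equation}
Write $\mathbb E_\alpha$ for the average with respect to the resulting probability measure on $(S^1)^N$.

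\begin{lemma}\label{lem:loc}
Let $N\ge2$. As $\alpha$ decreases to $-1/N$, this measure converges weakly to the uniform measure on the diagonal $z_1=\dots=z_N$.
\end{lemma}
\begin{proof}
Let $t=\sum_j z_j$. For $\alpha\ge1$ the expression
\[ \sum_j z_j\partial_{z_j}\big(z_j\,\bar t\,\Delta_N^\alpha\big)=\big((1+(N-1)\alpha)|t|^2-N\big)\Delta_N^\alpha \]
has integral zero. By analytic continuation $\mathbb E_\alpha|t|^2=N/(1+(N-1)\alpha)$ for all $\alpha>-1/N$, and this tends to $N^2$. Since $|t|\le N$ with equality only on the diagonal, every limit measure is supported there. It is also invariant under rotation.
\end{proof}

\subsection{The quantum torus}\label{sec:torus}
We compute with formal sums $\sum_\gamma c_\gamma X_\gamma$ with $c_\gamma\in[0,\infty]$. Their product is always defined and associative, so the manipulations below do not presuppose convergence. If $\gamma$ is in the radical, then $X_\gamma$ has the same coefficient in $AB$ and in $BA$. The trace of $M^k$ converges exactly when these coefficients have a finite sum.

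Moving the first factor of $M^k$ to the end has the same effect as replacing $\gamma_1$ by $-\gamma_1$ and numbering this vertex last. Such reflections connect all orientations of a tree. Hence neither $\Tr M^k$ nor its convergence depends on the numbering.

By \eqref{eq:theta} we have $\Theta_\gamma:=\Psi_\gamma\Psi_{-\gamma}=\qi^{-1}\sum_{m\in\Z}q^{m^2/2}X_{m\gamma}$. A shift of $m$ gives
\begin{equation}\label{eq:transv}
\Theta_\gamma X_\delta=X_{\delta+\langle\gamma,\delta\rangle\gamma}\,\Theta_\gamma .
\end{equation}
If $\langle\gamma,\delta\rangle=1$, then
\begin{equation}\label{eq:pent}
\Psi_\gamma\Psi_\delta=\Psi_\delta\Psi_{\gamma+\delta}\Psi_\gamma,\qquad
\Psi_\gamma\Psi_\delta\Psi_{-\gamma}=\Psi_\delta\Theta_\gamma\Psi_\delta .
\end{equation}
The first relation is the pentagon identity \cite{FK}. The second follows by applying it to $\Psi_\delta\Psi_{-\gamma}$ and using \eqref{eq:transv}. Simplifying monodromies with these relations is a method of \cite{CSVY,KS,GJKK}. We abbreviate $\Psi_{\pm i}=\Psi_{\pm\gamma_i}$ and $\Theta_i=\Theta_{\gamma_i}$.

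\section{The integrals}
In this section we prove Theorem~\ref{thm:half} and the second equality in \eqref{eq:closed}. We insert an extra variable $y$ in the integrals, so that they satisfy a differential equation.

\subsection{A heat equation}
For $p=2N$ and $p=2N+1$ respectively, define a function of $x_1,\dots,x_N$ and $y$ by
\begin{align*}
w&=\prod_{i<j}|\sigma(x_i-x_j)|^{4a}\prod_i\ts(x_i)^{-2a(p-1)}\,\ts(x_i-y)^{-2a},\\
w&=\prod_{i<j}|\sigma(x_i-x_j)\sigma(x_i+x_j)|^{2a}\prod_i\frac{|\sigma(2x_i)|^{2a}}{\ts(x_i)^{2ap}\,\ts(x_i-y)^{a}\,\ts(x_i+y)^{a}} .
\end{align*}
In both cases the integral of $w$ over $[0,2\pi]^N$ is a constant times $q^{ap(p-1)/12}\,W_p(y;a)$, where $W_p=1+O(q)$. The substitutions $x_i\mapsto x_i+\pi$ and $x_i\mapsto-x_i$, made for all $i$ at once, show that $W_p$ is a power series in $q$ whose coefficients are polynomials in $\cos y$. These coefficients are rational in $a$. At $y=0$ we recover the two integrals of Theorem~\ref{thm:half}, without the powers of $\qi$.

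\begin{prop}\label{prop:heat}
For all $p\ge2$ we have
\begin{equation}\label{eq:bpz}
\Big(D_\tau+\frac1{2a}\partial_y^2+p\,\zeta(y)\,\partial_y+\frac{ap(p-1)}2\big(h(y)+\tfrac16\big)\Big)W_p=0 .
\end{equation}
\end{prop}

\begin{proof}
We begin with an identity which covers both parities. Take points $t_1,\dots,t_m$, a point $y$, and further points $y_e$ with weights $c_e$ such that $\sum_ec_e=1-2m$. Each point is black or white. The $t_i$ are black and $y$ is white. For two points $P,P'$ let $\sigma_{PP'}$ be $\sigma(P-P')$ if their colors agree and $\ts(P-P')$ otherwise. Define $\zeta_{PP'}$ and $h_{PP'}$ likewise. Put
\[ v=\prod_{i<j}|\sigma_{t_it_j}|^{2b}\prod_i|\sigma_{yt_i}|^{-b}\prod_{i,e}|\sigma_{t_iy_e}|^{bc_e},\qquad B=\sum_i\zeta_{yt_i}. \]
We claim that
\begin{equation}\label{eq:ward}
\Big(\sum_{P\ne y}\zeta_{yP}\,\partial_P-D_\tau\Big)\log v
=bB^2+bB\sum_ec_e\zeta_{yy_e}-\frac{bm}2\sum_ec_eh_{yy_e}.
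\end{equation}
By \eqref{eq:heat} and \eqref{eq:three}, the operator on the left sends $\log|\sigma_{PP'}|$ to $\zeta_{yP}\zeta_{yP'}-\frac12(h_{yP}+h_{yP'})$ if $P,P'\ne y$. It sends $\log|\sigma_{yt_i}|$ to $-\zeta_{yt_i}^2+\frac12h_{yt_i}$. In the sum, $h_{yt_i}$ has coefficient $-\frac b2\big(2(m-1)+(1-2m)+1\big)=0$. The remaining terms give \eqref{eq:ward}.

By rationality we may assume that $a$ is a large integer. Let a prime denote $\partial_y$. It suffices to show that
\[ Lw:=D_\tau w+\frac{w''}{2a}+p\,\zeta(y)\,w'+\frac{ap(p-1)}2h(y)\,w \]
is a sum of derivatives $\partial_{x_i}$ of periodic functions.

Let $p=2N$. Take $t_i=x_i$, $b=2a$, and one white point $y_1=0$ of weight $1-p$. Then $v=w$. We have $w'=-2aBw$, hence $bB^2w=w''/2a+B'w$. Translation invariance gives $\partial_{y_1}v=-w'-\sum_i\partial_{x_i}w$. Thus \eqref{eq:ward} becomes
\[ Lw=\sum_i\partial_{x_i}\Big(\big(\tz(y-x_i)-\zeta(y)\big)w\Big). \]

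Let $p=2N+1$. Take for the $t_i$ the $2N$ points $\pm x_i$, and let $b=a/2$. For the $y_e$ take white points $-y,0,\pi$ of weights $-1,1-2p,1$, and black points $0,\pi$ of weight $1$. By \eqref{eq:dup} and its logarithmic derivatives in $x$ and $\tau$,
\[ v=w,\qquad \sum_ec_e\zeta_{yy_e}=\zeta(2y)-2p\,\zeta(y),\qquad \sum_ec_eh_{yy_e}=-2p\,h(y). \]
By symmetry, $\partial_P\log v$ is $\pm\frac12\partial_{x_i}\log w$ at $P=\pm x_i$, is $bB$ at $P=-y$, and vanishes at the other $y_e$. The terms $bB\zeta(2y)$ on the two sides of \eqref{eq:ward} therefore cancel. Now $w'=-aBw$, hence $bB^2w=w''/2a+\frac12B'w$. We obtain
\[ Lw=\frac12\sum_i\partial_{x_i}\Big(\big(\tz(y-x_i)-\tz(y+x_i)\big)w\Big).\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:half}}
Regard $a$ and $p$ in \eqref{eq:bpz} as indeterminates. We look for a solution $1+\sum_{m\ge1}R_m(y)q^m$ in which each $R_m$ is a polynomial in $\cos y$. We have $\zeta=\frac12\cot\frac y2+O(q)$ and $h+\frac16=4q\cos y+O(q^2)$. The higher coefficients are odd and even trigonometric polynomials respectively. The coefficient of $q^m$ in \eqref{eq:bpz} thus expresses
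\[ \Big(m+\frac1{2a}\partial_y^2+\frac p2\cot\frac y2\;\partial_y\Big)R_m \]
as a polynomial in $\cos y$ determined by $R_1,\dots,R_{m-1}$. This operator is triangular in the basis $\cos^jy$, with diagonal entries
\[ m-\frac{j^2}{2a}-\frac{pj}2,\qquad j\ge0 . \]
These are nonzero rational functions of $a$ for every $p$. So the solution exists and is unique, and for integral $p\ge2$ it equals $W_p$ by Proposition~\ref{prop:heat}. If $p>0$ and $-1/p\le a<0$, the entries are at least $m$, which gives the regularity. We let $R(a,p)$ be the value of the solution at $y=0$.\qed

\medskip
The first step of the recursion gives
\begin{equation}\label{eq:R1}
R(a,p)=1+\frac{2a^2p(p-1)(p+2)}{1+(p-2)a}\,q+O(q^2).
\end{equation}

\subsection{The unitary integrals}
Let $N\ge2$. For $\ell\in\Z$ put
\[ U_\ell(\alpha)=\mathbb E_\alpha\Big[(z_1\cdots z_N)^\ell\prod_{i\ne j}(qz_i/z_j)_\infty^{2\alpha}\prod_i\theta(q^{1/2}z_i)^{-2N\alpha}\Big]. \]
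The weight $\Delta_N$ depends only on the ratios $z_i/z_j$. Splitting the integrand of \eqref{eq:Z} into homogeneous parts therefore gives
\[ Z_{\SU(N)}(\alpha)=\qi^{2N-2}\sum_{\ell\in\Z}U_\ell(\alpha). \]
Hence the following implies the second equality of \eqref{eq:closed} for $\SU(N)$.

\begin{prop}\label{prop:U}
For $\g=D_{2N}$ and $\g=A_{2N-1}$ we have
\[ \qi^{2N-2}\,U_\ell(-1/d)=q^{N\ell/2}\,[z^{d\ell}]F(z). \]
\end{prop}

\begin{proof}
For $D_{2N}$ we have $d=N$. By Lemma~\ref{lem:loc} the left side is the constant term of $z^{N\ell}\theta(q^{1/2}z)^{2N}$. The claim follows because $\theta(q^{1/2}z)$ is invariant under $z\mapsto1/z$.

Now let $d=N+1$, so that the integral converges at $\alpha=-1/d$. Write $\doteq$ for equality up to a nonzero factor which depends only on $N$. Replace every $z_i$ by $tz_i$ in the definition of $U_\ell(-1/d)$. The result is holomorphic for $q^{1/2}<|t|<q^{-1/2}$, continuous up to the boundary, and constant on $|t|=1$. We may therefore take $t=q^{1/2}$. For $0<x<2\pi$ we have
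\begin{equation}\label{eq:shift}
\theta(qe^{ix})=\theta(e^{-ix})=\qi^2\,e^{-i(x-\pi)/2}\,\hs(x),
\end{equation}
and $-(x-\pi)/2$ is the argument obtained by continuation in $t$. With $\mu=\ell-N/d$ we find
\begin{equation}\label{eq:UJ}
U_\ell(-1/d)\doteq(-q^{1/2})^{N\ell}\,\qi^{2N}\,J(-1/d),
\end{equation}
where
\[ J(\alpha)=\int_{[0,2\pi]^N}\prod_{i<j}|\hs(x_i-x_j)|^{2\alpha}\prod_j\hs(x_j)^{2+2\alpha}e^{i\mu(x_j-\pi)}\,dx . \]

We realize $J$ as a boundary term. On the cube $[0,2\pi]^d$ consider
\[ P=\prod_{i<j}\hs(x_i-x_j)^2,\qquad \phi=\prod_j\hs(x_j)^2e^{i\mu(x_j-\pi)},\qquad V_i=\sum_j\big(\wp(x_i)-\wp(x_j)\big). \]
The vector field $\phi V$ is smooth on the closed cube. We have $\sum_iV_i=0$ and $\dv V=(d-1)\sum_i\wp'(x_i)$. By \eqref{eq:add},
\begin{align*}
V\cdot\nabla\log P&=2d\sum_{i<j}\big(\wp(x_i)-\wp(x_j)\big)\zeta(x_i-x_j)\\
&=d\Big(\dv V+2\sum_iV_i\,\zeta(x_i)\Big)=d\,\frac{\dv(\phi V)}{\phi}.
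\end{align*}
Hence
\[ \dv(P^\alpha\phi V)=(1+d\alpha)\,P^\alpha\dv(\phi V). \]
For $\alpha\ge1$ we apply the divergence theorem. Since $\hs^2\wp=1$ at $0$ and at $2\pi$, the faces $x_i=2\pi$ and $x_i=0$ contribute $\pm(d-1)e^{\pm i\pi\mu}J(\alpha)$. Thus
\begin{equation}\label{eq:stokes}
2i\,d(d-1)\sin(\pi\mu)\,J(\alpha)=(1+d\alpha)\int_{[0,2\pi]^d}P^\alpha\dv(\phi V)\,dx .
\end{equation}
Both sides are analytic for $\mathrm{Re}\,\alpha>-1/d$, so \eqref{eq:stokes} holds in this range.

Let $\alpha$ decrease to $-1/d$. By \eqref{eq:dyson} and Lemma~\ref{lem:loc}, the measure $(1+d\alpha)\Delta_d^\alpha\,dx$ tends to a positive multiple of the uniform measure on the diagonal. The function $P/\Delta_d$ is continuous, positive, and equal to $1$ on the diagonal. As a function on the torus, $\dv(\phi V)$ is bounded, and it is continuous at all points of the diagonal other than the origin. At these points $V=0$, so it equals $\phi\dv V$. We conclude that
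\[ \sin(\pi\mu)\,J(-1/d)\doteq\int_0^{2\pi}\wp'(x)\,\hs(x)^{2d}\,e^{i(d\ell-N)(x-\pi)}\,dx . \]
By \eqref{eq:dup} and \eqref{eq:shift} we have $\wp'\hs^{2d}\doteq\qi^{2-4N}e^{iNx}F(e^{-ix})$. Since $\sin(\pi\mu)\doteq(-1)^\ell$, it follows that
\[ J(-1/d)\doteq(-1)^{N\ell}\,\qi^{2-4N}\,[z^{d\ell}]F(z). \]
Together with \eqref{eq:UJ} this is the claim up to a factor depending only on $N$. Taking $\ell=0$ and $q\to0$ shows that the factor is $1$.
\end{proof}

\subsection{The symplectic integrals}\label{sec:symp}
By Theorem~\ref{thm:half}(b), the case $\ell=0$ of Proposition~\ref{prop:U} says that
\begin{equation}\label{eq:interp}
\begin{aligned}
R\big(-\tfrac1p,\,p\big)&=\qi^{2-p}\,[z^0]\,\theta(z)^p,\\
R\big(-\tfrac1{p+2},\,p\big)&=\qi^{2-p}\,[z^0]\,\theta(z^2)\,\theta(z)^{p-2}
\end{aligned}
\end{equation}
for all even $p\ge4$. On the left, each coefficient in $q$ is a rational function of $p$ which is regular for $p>0$. On the right, replace $z$ by $q^{1/2}z$. Since $\theta(q^{1/2}z)=1+O(q^{1/2})$, each coefficient is a polynomial in $p$. Hence \eqref{eq:interp} holds for all $p>0$. Taking $p=2N+1$ and using Theorem~\ref{thm:half}(a) gives the second equality of \eqref{eq:closed} for $D_{2N+1}$ and $A_{2N}$.

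\section{The trace of the monodromy}
We now show that $I_1(\g)$ is also given by the right side of \eqref{eq:closed}. Number the vertices of $A_n$ consecutively and put
\[ Q(m)=\sum_im_i^2-\sum_im_im_{i+1},\qquad C_n=\Theta_1\cdots\Theta_n=\qi^{-n}\sum_{m\in\Z^n}q^{Q(m)/2}X_m . \]
For even $n$ the radical is zero. For odd $n$ it is generated by $\mathsf f=\gamma_1+\gamma_3+\dots+\gamma_n$.

\subsection{Type $D$}
The next lemma also applies to $D_3=A_3$.

\begin{lemma}\label{lem:D}
For $D_n$ and all $k\ge1$ we have $\Tr M^k=\Tr C_{n-1}^{2k}$, where the second trace is taken in the quantum torus of $A_{n-1}$. One side converges if and only if the other does.
\end{lemma}
\begin{proof}
Let $1$ and $n$ be the two short legs, $2$ the branch vertex, and $3,\dots,n-1$ the long leg. The vector $\gamma_1+\gamma_n$ lies in the radical and has trace $1$. So we may put $\gamma_n=-\gamma_1$, which leaves the torus of $A_{n-1}$. Let a bar denote the automorphism $X_\gamma\mapsto X_{-\gamma}$, and set
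\[ S_j=\Theta_1\cdots\Theta_{j-1}\,\Psi_j\Psi_{j+1}\cdots\Psi_{n-1}\,\Psi_{-j}. \]
Then $M=S_1\overline S_1$ and $S_{n-1}=C_{n-1}$. For $j<n-1$ let $H=\Theta_1\cdots\Theta_j\Psi_{j+1}\cdots\Psi_{n-1}$. By \eqref{eq:pent} we have $S_j=\Psi_{j+1}H$, while $S_{j+1}=H\,\overline\Psi_{j+1}$. Hence $(S_j\overline S_j)^k$ and $(S_{j+1}\overline S_{j+1})^k$ differ by a cyclic rotation. Finally $\overline C_{n-1}=C_{n-1}$.
\end{proof}

Embed the lattice of $A_{n-1}$ in Euclidean $\Z^n$ by $\gamma_i=e_i-e_{i+1}$, so that $Q(m)=\frac12|m|^2$. Let $n=2N$. The coefficient of $X_{\ell\mathsf f}$ in $C_{n-1}^2$ is
\begin{align*}
\qi^{2-2n}\sum_mq^{(Q(m)+Q(\ell\mathsf f-m))/2}
&=\qi^{2-2n}\sum_{v_1+\dots+v_n=N\ell}q^{|v|^2/2}\\
&=\qi^{2-n}(-q^{1/2})^{N\ell}\,[z^{N\ell}]\theta(z)^n,
\end{align*}
where $v=m+\ell(0,1,\dots,0,1)$. For odd $n$ the same computation applies with $\ell=0$. The sums converge because $Q$ is positive definite. Since $\Tr X_{\ell\mathsf f}=(-1)^{N\ell}$, multiplying by $\qi^{2r}$ gives \eqref{eq:closed} for $D_n$.

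\subsection{Type $A$}
Induction on $n$ with the second relation of \eqref{eq:pent} gives
\begin{equation}\label{eq:MA}
M=\Psi_2\cdots\Psi_n\,C_n ;
\end{equation}
compare \cite{KS} for $n=2,4$. We evaluate the resulting sums with continuous big $q$-Hermite polynomials.

\begin{lemma}\label{lem:FS}
For $t>0$ let $\mathsf E_t=\Psi(tz)\Psi(t/z)$. Then
\[ \sum_{m\in\Z_{\ge0}^l}\frac{q^{Q(m)}\,t^{2(m_1-m_2+m_3-\cdots)}}{(q)_{m_1}\cdots(q)_{m_l}}
=\qi\,[z^0]\;\theta(z^{-2})\underbrace{\mathsf E_t\,\mathsf E_{1/t}\,\mathsf E_t\cdots}_{l\text{ factors}} . \]
\end{lemma}
\begin{proof}
Define Laurent polynomials in $z$ by
\[ \sum_{j\ge0}\frac{P_j(c)}{(q)_j}u^j=\frac{(cu)_\infty}{(uz)_\infty(u/z)_\infty},\qquad\text{so that}\qquad
\frac{P_j(c)}{(q)_j}=\sum_{s+s'=j}\frac{(c/z)_s\,z^{s-s'}}{(q)_s(q)_{s'}} . \]
The Askey--Wilson integral \cite[Sec.~6.1]{GR} with three parameters equal to zero says that $\qi\theta(z^{-2})/\big((uz)_\infty(u/z)_\infty\big)$ has constant term $1$. Hence
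\begin{equation}\label{eq:moment}
\qi\,[z^0]\,\theta(z^{-2})\,P_j(-q^{1/2}t)=q^{j^2/2}t^j .
\end{equation}
Next let $m\ge0$. Summing over $s'$ gives
\[ \sum_jq^{\binom j2}(-cq^{-m})^j\frac{P_j(c)}{(q)_j}
=(c/z)_\infty\sum_s\frac{q^{\binom s2}(-czq^{-m})^s}{(q)_s}\,(cq^{s-m}/z)_m . \]
Expand the last factor by the $q$-binomial theorem and sum over $s$. The result is
\[ (c/z)_\infty\sum_{i=0}^m\frac{(q)_m\,q^{\binom i2}}{(q)_i(q)_{m-i}}\Big(\frac{-c}{q^mz}\Big)^i(czq^{i-m})_\infty
=(cz)_\infty(c/z)_\infty\,(-c)^mq^{-\binom{m+1}2}P_m(q/c), \]
because $(czq^{-s})_\infty=(cz)_\infty(-cz)^sq^{-\binom{s+1}2}(q/cz)_s$. For $c=-q^{1/2}t$ this reads
\[ \mathsf E_t\,P_m(-q^{1/2}/t)=\sum_{j\ge0}\frac{q^{(j-m)^2/2}\,t^{j-m}}{(q)_j}\,P_j(-q^{1/2}t). \]
Starting from $P_0=1$, apply this identity $l$ times, alternately with $t$ and $1/t$, and finish with \eqref{eq:moment}. The sums converge absolutely on $|z|=1$, since $P_j$ grows at most exponentially in $j$.
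\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Only $I_1(A_n)$ remains. For even $n$, \eqref{eq:MA} shows that it is the sum of Lemma~\ref{lem:FS} with $l=n-1$ and $t=1$. This equals $\qi[z^0]\theta(qz^2)\theta(-q^{1/2}z)^{n-1}=\qi[z^0]F(z)$.

Let $n=2N-1$. By \eqref{eq:MA} the coefficient of $X_{\ell\mathsf f}$ in $\qi^{n-1}M$ is
\[ \frac1{\qi}\sum_{m_2,\dots,m_n\ge0}\frac{q^{(Q(m)+Q(\ell\mathsf f-m))/2}}{(q)_{m_2}\cdots(q)_{m_n}},\qquad m_1=0 . \]
The exponent is positive definite in $(m,\ell)$, so the trace converges. It equals $Q(m)+N\ell^2/2+\ell(m_2-m_3+\cdots)$. Lemma~\ref{lem:FS} with $t=q^{\ell/2}$ turns the coefficient into
\[ q^{N\ell^2/2}\,[z^0]\,\theta(qz^2)\Big(\theta(-q^{(1+\ell)/2}z)\,\theta(-q^{(1-\ell)/2}z)\Big)^{N-1}. \]
Replace $z$ by $-q^{(\ell-1)/2}z$ and use \eqref{eq:theta}. This gives $(-q^{1/2})^{N\ell}[z^{(N+1)\ell}]F(z)$, and the sign cancels against $\Tr X_{\ell\mathsf f}=(-1)^{N\ell}$.
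\end{proof}

\section{Higher powers}

\subsection{Divergence}
\begin{prop}\label{prop:div}
If $k\ge2$ and $(\g,k)$ is not in the list \eqref{eq:five}, then $\Tr M^k$ diverges.
\end{prop}
\begin{proof}
Color the vertices black and white alternately, and number the black ones first. Then $M=\Psi_\bullet\Psi_\circ\overline\Psi_\bullet\overline\Psi_\circ$, and each of the four factors is a product of commuting dilogarithms. If $r_1,\dots,r_4\ge1$ have sum $k+3$, then $M^k$ contains $\Psi_\bullet^{r_1}\Psi_\circ^{r_2}\overline\Psi_\bullet^{\,r_3}\overline\Psi_\circ^{\,r_4}$ as a subword.

Let $x$ and $y$ be nonnegative vectors supported on the black and the white vertices. In the four groups of factors of the subword choose the monomials of degrees $x/r_1$, $y/r_2$, $-x/r_3$ and $-y/r_4$, which we assume integral. Choose $1$ in all other factors. This gives a term of $\Tr M^k$ which is at least $q^e$, where
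\[ e=\frac12\Big(\frac1{r_1}+\frac1{r_3}\Big)\sum_ix_i^2+\frac12\Big(\frac1{r_2}+\frac1{r_4}\Big)\sum_iy_i^2-\langle x,y\rangle . \]
We have $e=0$ in the following cases:
\[
\begin{array}{c|cccc}
(\g,k)&(A_2,5)&(A_3,3)&(A_5,2)&(D_4,2)\\\hline
(r_1,r_2,r_3,r_4)&(2,2,2,2)&(2,1,2,1)&(2,1,1,1)&(2,1,1,1)\\
x&(2)&(2)&(2,2)&(2)\\
y&(2)&(1,1)&(1,2,1)&(1,1,1)
\end{array}
\]
The multiples of $(x,y)$ give infinitely many terms which are at least $1$. These terms persist when we increase $k$ or enlarge the diagram, and this covers all cases.
\end{proof}

\subsection{Modular differential equations}
Let $\CD=D_\tau-\frac\kappa{12}E_2$ be the Serre derivative in weight $\kappa$. For a function $f$ of weight $0$, the monic modular differential equations of orders two and three are
\begin{equation}\label{eq:mlde}
\CD^2f+\lambda_4E_4f=0,\qquad \CD^3f+\lambda_4E_4\,\CD f+\lambda_6E_6f=0,
\end{equation}
with constants $\lambda_4,\lambda_6$. The next lemma is due to Chandra, Mukhi and Singh \cite{CMS}, who treat all $N$. We give a short direct proof of the cases that we need.

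\begin{lemma}\label{lem:mlde}
Let $N\in\{1,2\}$, let $a$ be a positive integer and put $c=1+2(2N+1)a$. Then $q^{Nc/12}Z_{\USp(2N)}(a)$ satisfies a monic modular differential equation of order $N+1$.
\end{lemma}
\begin{proof}
Let $u_i=\tilde\wp(x_i)$, so that $u_i'^2=4u_i^3-g_2u_i-g_3$. For $p=2N+1$ and $y=0$, the standard product formulas for $\wp(x_i)-\wp(x_j)$ and $\wp'$ give
\[ w=\eta^{-4aN(N+2)}\prod_{i<j}(u_i-u_j)^{2a}\prod_i(u_i')^{2a}. \]
For a polynomial $P$ in the $u_i$ put $[P]=\eta^{2N}\int Pw\,dx$. The function in the lemma is a multiple of $[1]$. Consider the derivation $\delta=D_\tau+\sum_i\tz(x_i)\partial_{x_i}$. Differentiating \eqref{eq:heat} gives successively
\[ \delta\,\tz(x_i)=\tfrac12u_i',\qquad \delta u_i=\tfrac16E_2u_i-2u_i^2+\tfrac13g_2,\qquad \delta u_i'=\big(\tfrac14E_2-3u_i\big)u_i' . \]
Hence $\delta w=(1-c)(\sum_iu_i)\,w$. If $P$ is homogeneous and $[P]$ is given the weight $2\deg P$, integration by parts yields
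\begin{equation}\label{eq:serre}
\CD[P]=\Big[\sum_i\big(\tfrac13g_2-2u_i^2\big)\partial_{u_i}P-c\sum_iu_i\,P\Big].
\end{equation}
In particular $\CD[1]=-c\,[\sum_iu_i]$.

For $N=1$, the vanishing of $\int\partial_x(u'w)\,dx$ gives $[u^2]=\frac1{12}g_2[1]$. So $\CD^2[1]$ is a multiple of $g_2[1]$.

For $N=2$, integrate $\sum_i\partial_{x_i}(u_i'u_{3-i}w)$ and $\sum_i\partial_{x_i}(u_i'u_iw)$. This shows that
\[ (6+20a)[u_1^2u_2+u_1u_2^2]\qquad\text{and}\qquad(10+20a)[u_1^3+u_2^3]+8a[u_1^2u_2+u_1u_2^2] \]
are linear combinations of $g_2[u_1+u_2]$ and $g_3[1]$. The same then holds for $[P]$ with $P$ any symmetric cubic form. By \eqref{eq:serre} it holds for $\CD^3[1]$.
\end{proof}

\subsection{Lattice sums}
Let $\Lambda$ be one of the root lattices $A_2,D_4,D_6,E_7$. The theta series of a coset $\Lambda+\lambda\subset\Lambda^*$ depends only on $\frac12|\lambda|^2$ modulo $1$. We may therefore define
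\[ K_\Lambda(e)=\frac{q^e}{\qi^{\mathrm{rk}\,\Lambda}}\sum_{v\in\Lambda+\lambda}q^{|v|^2/2} \]
whenever there is a $\lambda\in\Lambda^*$ with $e+\frac12|\lambda|^2\in\Z$.

\begin{prop}\label{prop:lattice}
The traces \eqref{eq:five} converge, and with sums over $m,l\ge0$ we have
\begin{gather*}
I_2(A_2)=\sum\frac{K_{A_2}\big(\frac23(m^2+ml+l^2)\big)}{(q)_m(q)_l},\qquad
I_3(A_2)=\sum\frac{K_{D_4}\big(\frac12(m^2-ml+l^2)\big)}{(q)_m(q)_l},\\
I_4(A_2)=\sum\frac{K_{E_7}\big(\frac14m^2\big)}{(q)_m},\qquad
I_2(A_3)=\frac1{\qi^6}\sum_{v\in E_6}q^{|v|^2/2},\\
I_2(A_4)=\sum\frac{K_{D_6}\big(\frac12m^2-\frac12ml+\frac14l^2\big)}{(q)_m(q)_l}.
\end{gather*}
\end{prop}

The second line is equivalent to results of \cite{KS}, where the powers of $M$ are simplified in a similar way.

\begin{proof}
By \eqref{eq:transv} we have $C_nX_\delta=X_{T\delta}C_n$, where $T\gamma_i=-\gamma_{i+1}$ for $i<n$ and $T\gamma_n=\gamma_1+\dots+\gamma_n$. For $A_2$, \eqref{eq:MA} and \eqref{eq:pent} give
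\[ M^2=\Psi_2\Psi_{\gamma_1+\gamma_2}C_2^2,\qquad M^3=\Psi_1\Psi_2\,C_2^3,\qquad M^4=\Psi_1\Theta_2\,C_2^4 . \]
For $A_3$, Lemma~\ref{lem:D} gives $\Tr M^2=\Tr\Theta_1\Theta_2\,C_2^3$. For $A_4$ we have
\[ M^2=\Psi_2\,(\Psi_3\Psi_4\Psi_{-3}\Psi_{-4})\,\Psi_{T\gamma_4}C_4^2
=\Psi_2\Psi_4\Theta_3\Theta_4\Psi_{T\gamma_4}C_4^2
=\Psi_4\Psi_2\Psi_{\gamma_1+\gamma_2}\Theta_3\Theta_4\,C_4^2 . \]
Rotate the first factor to the end and move it left through $\Theta_3\Theta_4C_4^2$. It becomes $\Psi_1$, since $T^2\gamma_4=\gamma_1$. The pentagon identity then gives $\Tr M^2=\Tr\Psi_1\Psi_2\Theta_3\Theta_4\,C_4^2$.

Put $Y_s=q^{Q(s)/2}X_s$. In each case we have a power of $C_n$ preceded by a sum of the $Y_s$, in which every $\Psi$ contributes a weight $1/(q)_m$ with $m\ge0$ and every $\Theta$ contributes $1/\qi$. For $\Psi_2\Psi_{\gamma_1+\gamma_2}$ we have $s=(l,m+l)$. In the other cases the summation indices are the coordinates of $s$. Let $\chi(s',s)=\sum_is_i'(s_i-s_{i+1})$, with $s_{n+1}=0$. Then $Y_sC_n=\qi^{-n}\sum_{s'}q^{Q(s)-\chi(s',s)}Y_{s'}$. For even $n$ it follows that
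\[ \Tr\big(Y_{s^{(1)}}C_n^j\big)=\qi^{-nj}\sum_{s^{(2)},\dots,s^{(j)}}q^{Q_j},\qquad
Q_j=\sum_{i=1}^jQ(s^{(i)})-\sum_{i=1}^{j-1}\chi(s^{(i+1)},s^{(i)}). \]
Let $\Lambda_j$ be $\Z^{nj}$ with the norm $2Q_j$. It is an even lattice with a basis of vectors of norm $2$.

Let $n=2$. For $c>0$ the real minimum of $cQ(s')-\chi(s',s)$ over $s'$ is $-Q(s)/3c$. So the real minimum of $Q_j$ for fixed $s^{(1)}=s$ is $c_jQ(s)$, where
\[ c_1,\ c_2,\ c_3,\ c_4=1,\ \tfrac23,\ \tfrac12,\ \tfrac13 . \]
Thus $\Lambda_1,\dots,\Lambda_4$ are positive definite root lattices with determinants $\prod_{i\le j}3c_i^2=3,4,3,1$. They are $A_2,D_4,E_6,E_8$. For fixed $s$, the sum of $q^{Q_j}$ is $q^{c_jQ(s)}$ times the theta series of a coset of $\Lambda_{j-1}$ in its dual, and all its exponents are integers. This proves the formulas for $I_2(A_2)$, $I_3(A_2)$ and $I_2(A_3)$. For $I_4(A_2)$ we fix only $s_1=m$. The sublattice $s_1=0$ of $\Lambda_4$ is a root lattice of rank $7$ and determinant $3\cdot2c_4=2$, so it is $E_7$. The real minimum is $m^2/4$.

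Let $n=4$ and $j=2$. The real minimum of $Q_2$ for fixed $s^{(1)}=s$ is
\[ Q(s)-\frac12\sum_is_i^2+\frac1{10}\Big(\sum_is_i\Big)^2=\frac12s^tBs,\qquad
B=\frac15\begin{pmatrix}6&-4&1&1\\-4&6&-4&1\\1&-4&6&-4\\1&1&-4&6\end{pmatrix}. \]
The lower right $2\times2$ block of $B$ is positive definite with determinant $4/5$. So the sublattice $s_1=s_2=0$ is a root lattice of rank $6$ and determinant $5\cdot\frac45=4$, which is $D_6$. The Schur complement of this block is the positive definite matrix $\left(\begin{smallmatrix}1&-1/2\\-1/2&1/2\end{smallmatrix}\right)$. This gives the last formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exc}}
(a) We use the Kuniba--Nakanishi--Suzuki character formula, proved by Butorac, Ko\v zi\'c and Primc \cite{BKP}. For $G_2$ and $F_4$ at level one it reads as follows. Let long roots have norm $2$, let $\Lambda$ be the lattice they generate, and let $\beta_i$ be the short simple roots, of norm $2/\rho$. The graded dimension of the vacuum module is
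\[ \frac1{\qi^{\mathrm{rk}\,\Lambda}}\sum_{(m_{i,s})}
\frac{q^{\frac12\sum(\beta_i,\beta_j)(\rho\min(s,t)-st)\,m_{i,s}m_{j,t}}}{\prod_{i,s}(q)_{m_{i,s}}}
\sum_{v\in\Lambda+\sum s\,m_{i,s}\beta_i}q^{|v|^2/2}, \]
where $m_{i,s}\ge0$ and $1\le s,t<\rho$. For $G_2$ we have $\rho=3$, $\Lambda=A_2$ and one short simple root. For $F_4$ we have $\rho=2$, $\Lambda=D_4$ and two short simple roots with $(\beta_1,\beta_2)=-\frac12$. We obtain the first two sums of Proposition~\ref{prop:lattice}.

\medskip
(b) Let $\vartheta_3=\sum_{j\in\Z}q^{j^2/2}$, $\vartheta_4=\sum_{j\in\Z}(-1)^jq^{j^2/2}$ and $\vartheta_2=\sum_{j\in\Z+1/2}q^{j^2/2}$. A function $\varphi$ on $\Z/21$ can be evaluated at half-integers, since $2$ is invertible modulo $21$. Put
\begin{equation}\label{eq:f}
f[\varphi]=\frac12\Big(\sum_{j\in\Z}\big(\vartheta_3^7-(-1)^j\vartheta_4^7\big)\varphi(j)\,q^{j^2/42}-\vartheta_2^7\sum_{j\in\Z+\frac12}\varphi(j)\,q^{j^2/42}\Big).
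\end{equation}
For $t=1,2,3$ let $f_t=f[\varphi_t]$, where $\varphi_t(j)$ is the Legendre symbol $(\frac j3)$ if $j\equiv t\bmod7$ and is $0$ otherwise.

Let $H_0$ and $H_1$ be the sums of $q^{m^2/2-ml/2+l^2/4}/\big((q)_m(q)_l\big)$ over $m\ge0$ and over even and odd $l\ge0$ respectively. Summing over $m$ first gives
\[ H_0=(-q^{1/2})_\infty\sum_{j\ge0}\frac{q^{j^2/2}(-q^{1/2})_j}{(q)_{2j}},\qquad
H_1=2q^{1/4}(-q)_\infty\sum_{j\ge0}\frac{q^{j(j+1)/2}(-q)_j}{(q)_{2j+1}} . \]
Identities (117) and (80) of Slater's list \cite{Sla}, with the quintuple products written as series and $q$ replaced by $q^{1/2}$ in the first, state that
\begin{align*}
\sum_{j\ge0}\frac{q^{j^2/2}(-q^{1/2})_j}{(q)_{2j}}&=\frac{(-q^{1/2})_\infty}{\qi}\sum_{s\in\Z}\big(q^{(21s^2+2s)/2}-q^{(21s^2+16s+3)/2}\big),\\
\sum_{j\ge0}\frac{q^{j(j+1)/2}(-q)_j}{(q)_{2j+1}}&=\frac{(-q)_\infty}{\qi}\sum_{s\in\Z}\big(q^{(21s^2-5s)/2}-q^{(21s^2+23s+6)/2}\big).
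\end{align*}
Since $\vartheta_3=\qi(-q^{1/2})_\infty^2$ and $\vartheta_2=2q^{1/8}\qi(-q)_\infty^2$, we get
\[ H_0=\frac{\vartheta_3}{\qi^2}\sum_{j\in\Z}\varphi_1(j)\,q^{(j^2-1)/42},\qquad
H_1=-\frac{\vartheta_2}{\qi^2}\sum_{j\in\Z+\frac12}\varphi_1(j)\,q^{(j^2-1)/42}. \]
The cosets of $D_6$ have theta series $\frac12(\vartheta_3^6\pm\vartheta_4^6)$ and $\frac12\vartheta_2^6$. By Proposition~\ref{prop:lattice}, $\qi^6I_2(A_4)$ is therefore $\frac12\vartheta_2^6H_1$ plus the part of $\vartheta_3^6H_0$ with integral exponents. In $H_0$ the number $(j^2-1)/42$ is an integer for odd $j$ and a half-integer for even $j$. This proves $q^{-13/42}I_2(A_4)=f_1/\eta^8$.

It remains to find the differential equation. The series $f[\varphi]$ depends only on the even part of $\varphi$. The even parts of the $\varphi_t$ span the functions on $\Z/3\times\Z/7$ which are odd in each variable. This space is stable under the unitary Fourier transform $\varphi\mapsto\hat\varphi$. By Poisson summation, $\tau\mapsto-1/\tau$ preserves the $\vartheta_3$-term of \eqref{eq:f} and exchanges the other two, up to the factor $\tau^4$ and the replacement of $\varphi$ by $\hat\varphi$. Thus
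\[ f[\varphi](-1/\tau)=\tau^4f[\hat\varphi](\tau). \]
The exponents of the terms of \eqref{eq:f} with index $j$ are congruent to $\frac12-\frac{10}{21}j_0^2$ modulo $1$, where $j_0$ is an integer congruent to $j$ modulo $21$. For half-integral $j$ one sees this by taking $j_0=j+\frac{21}2$. So each $f_t$ is an eigenfunction of $\tau\mapsto\tau+1$. The leading terms are
\[ f_1=q^{1/42}(1+148q+\cdots),\qquad f_2=-13\,q^{25/42}+\cdots,\qquad f_3=-78\,q^{37/42}+\cdots . \]
Hence the $f_t/\eta^8$ form a vector-valued modular function for $\mathrm{SL}_2(\Z)$, holomorphic on the upper half-plane, with exponents $-\frac{13}{42},\frac{11}{42},\frac{23}{42}$. Their Wronskian has weight $6$ and order $\frac12$ at the cusp, so it is a multiple of $\eta^{12}$ and has no zeros. The three functions therefore satisfy a monic modular differential equation of order three \cite{Mas}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
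By Theorem~\ref{thm:closed} and Propositions~\ref{prop:div} and~\ref{prop:lattice}, it remains to prove the regularity and the equality in the five cases \eqref{eq:five}.

In the first four cases $G=\SU(2)=\USp(2)$, and $-k/d$ is $-\frac25,-\frac35,-\frac45,-\frac23$. By Theorem~\ref{thm:exc}(a) and Proposition~\ref{prop:lattice}, the series $I_k$ are the level one graded dimensions of $G_2$, $F_4$, $E_{7\frac12}$ and $E_6$. The central charges are $c=\frac{14}5,\frac{26}5,\frac{38}5,6$, that is, $c=12k/d-2$. It is known that in each case $q^{-c/24}I_k$ satisfies a monic modular differential equation of order two. See \cite{MMS,KNS} for $G_2,F_4,E_6$ and \cite{Kaw} for $E_{7\frac12}$.

Such an equation is determined by one exponent $e$, since $\lambda_4=-e(e-\frac16)$. By Lemma~\ref{lem:mlde} and rationality, $q^eZ_{\USp(2)}(a)$ satisfies it identically in $a$, with $e=(1+6a)/12$. The recursion for the coefficient of $q^m$ divides only by $m(m+a)$. So $Z_{\USp(2)}$ is regular at $a=-k/d$, and it is the unique solution with constant term $1$. As $e=-c/24$ at this point, it equals $I_k$.

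For $(A_4,2)$ we have $G=\USp(4)$ and $-k/d=-\frac27$. Write
\[ Z_{\USp(4)}(a)=1+b(a)\,q+\cdots,\qquad e(a)=\frac{1+10a}6 . \]
By \eqref{eq:R1} we have $b(a)=280a^2/(1+3a)-4$. At $a=-\frac27$ this gives $e=-\frac{13}{42}$ and $b=156$, in agreement with $f_1/\eta^8=q^{-13/42}(1+156q+\cdots)$.

Insert $q^e(1+bq+\cdots)$ in the third order equation \eqref{eq:mlde}. The two lowest coefficients form a linear system for $(\lambda_4,\lambda_6)$ with determinant $-(b+744e)$, which is nonzero at $a=-\frac27$. By Lemma~\ref{lem:mlde} and rationality, $q^eZ_{\USp(4)}(a)$ thus satisfies, identically in $a$, an equation whose coefficients are rational in $a$ and regular at $-\frac27$. At that point it is the equation of Theorem~\ref{thm:exc}(b). Its exponents are distinct modulo $1$, so the recursion for the coefficients is regular there and has a unique solution. Hence $Z_{\USp(4)}(-\frac27)=I_2(A_4)$.\qed

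\begin{remark}
The coefficient in \eqref{eq:R1} has a pole at $\alpha=-1/(N-1)$ for $\SU(N)$ and at $\alpha=-1/(2N-1)$ for $\USp(2N)$. Comparing with \eqref{eq:five}, we see that $\Tr M^k$ converges exactly when $-k/d$ lies to the right of this pole.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BKP} M.~Butorac, S.~Ko\v zi\'c, M.~Primc, \emph{Parafermionic bases of standard modules for affine Lie algebras}, Math. Z. 298 (2021), arXiv:2002.00435.
\bibitem{CNV} S.~Cecotti, A.~Neitzke, C.~Vafa, \emph{R-twisting and 4d/2d correspondences}, arXiv:1006.3435.
\bibitem{CSVY} S.~Cecotti, J.~Song, C.~Vafa, W.~Yan, \emph{Superconformal index, BPS monodromy and chiral algebras}, JHEP 11 (2017), 013.
\bibitem{CMS} A.~R.~Chandra, S.~Mukhi, P.~Singh, \emph{Generalised 4d partition functions and modular differential equations}, arXiv:2512.02107.
\bibitem{CS} C.~C\'ordova, S.-H.~Shao, \emph{Schur indices, BPS particles, and Argyres--Douglas theories}, JHEP 01 (2016), 040.
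\bibitem{CG} T.~Creutzig, N.~Garner, \emph{A conjecture of Warnaar--Zudilin from deformations of Lie superalgebras}, arXiv:2501.11509.
\bibitem{Deb} A.~Deb, \emph{Generalized Schur limit, modular differential equations and quantum monodromy traces}, arXiv:2512.02102.
\bibitem{DR} A.~Deb, S.~S.~Razamat, \emph{Generalized Schur partition functions and RG flows}, arXiv:2506.13764.
\bibitem{DS} A.~Deb, Y.~Singh, \emph{Generalizing the generalized Schur index conjectures: flavored modular equations and BPS monodromy traces with surface defects}, arXiv:2612.50635.
\bibitem{FK} L.~D.~Faddeev, R.~M.~Kashaev, \emph{Quantum dilogarithm}, Mod. Phys. Lett. A 9 (1994).
\bibitem{FLNO} V.~A.~Fateev, A.~V.~Litvinov, A.~Neveu, E.~Onofri, \emph{Differential equation for four-point correlation function in Liouville field theory and elliptic four-point conformal blocks}, arXiv:0902.1331.
\bibitem{FW} P.~J.~Forrester, S.~O.~Warnaar, \emph{The importance of the Selberg integral}, Bull. Amer. Math. Soc. 45 (2008).
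\bibitem{GR} G.~Gasper, M.~Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.
\bibitem{GJKK} B.~Go, Q.~Jia, H.~Kim, S.~Kim, \emph{From BPS spectra of Argyres--Douglas theories to families of 3d TFTs}, arXiv:2502.15133.
\bibitem{HJS} L.~Hadasz, Z.~Jask\'olski, P.~Suchanek, \emph{Recursive representation of the torus 1-point conformal block}, JHEP 01 (2010), 063.
\bibitem{Hec} G.~J.~Heckman, \emph{Root systems and hypergeometric functions II}, Compositio Math. 64 (1987).
\bibitem{IOP} J.-W.~van Ittersum, G.~Oberdieck, A.~Pixton, \emph{Gromov--Witten theory of K3 surfaces and a Kaneko--Zagier equation for Jacobi forms}, Selecta Math. 27 (2021).
\bibitem{KNS} M.~Kaneko, K.~Nagatomo, Y.~Sakai, \emph{Modular forms and second order ordinary differential equations: applications to vertex operator algebras}, Lett. Math. Phys. 103 (2013).
\bibitem{KZ} M.~Kaneko, D.~Zagier, \emph{Supersingular $j$-invariants, hypergeometric series, and Atkin's orthogonal polynomials}, in: Computational perspectives on number theory, AMS/IP, 1998.
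\bibitem{Kaw} K.~Kawasetsu, \emph{The intermediate vertex subalgebras of the lattice vertex operator algebras}, Lett. Math. Phys. 104 (2014).
\bibitem{KS} H.~Kim, J.~Song, \emph{A family of vertex algebras from Argyres--Douglas theory}, arXiv:2412.20015.
\bibitem{Mas} G.~Mason, \emph{Vector-valued modular forms and linear differential operators}, Int. J. Number Theory 3 (2007).
\bibitem{MMS} S.~D.~Mathur, S.~Mukhi, A.~Sen, \emph{On the classification of rational conformal field theories}, Phys. Lett. B 213 (1988).
\bibitem{Mil} A.~Milas, \emph{Nahm sums and principal subspaces}, arXiv:2612.22160.
\bibitem{Sla} L.~J.~Slater, \emph{Further identities of the Rogers--Ramanujan type}, Proc. London Math. Soc. (2) 54 (1952).
\bibitem{WZ} S.~O.~Warnaar, W.~Zudilin, \emph{Dedekind's $\eta$-function and Rogers--Ramanujan identities}, Bull. London Math. Soc. 44 (2012).
\end{thebibliography}

\end{document}
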